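\documentclass[epj]{svjour}
\usepackage{amsmath}

\begin{document}

\title{Fingering of a Water-Sand Mixture in a Cell of Finite Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{The Rayleigh-Taylor instability of a suspension is analyzed for a
cell with rigid side walls. The three-dimensional linear problem, with inertia,
surface tension and arbitrary layering, is decomposed exactly into planar
problems coupled by one wall condition. We derive upper and lower dispersion
relations, prove that they converge to the exact growth rate, and give a simple
pair in closed form. For two layers we obtain an error bound that depends only
on the product of wave number and cell width. Without surface tension the
growth rate stays positive for long waves. For the water-sand experiment of
Lange et al., the side walls lower the relative viscosity inferred from the
fitted growth rates from 104 to about 90. They cannot lower it to the value 15
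given by an empirical hard sphere formula.}

\maketitle

\section{Introduction}
\label{sec:1}
A layer of grains above a lighter fluid rarely settles as a whole. It breaks up
into fingers, as seen for sand in water \cite{lange,voeltz00}, sand in glycerin
\cite{voeltz01}, grains in air \cite{vinningland}, and colloids
\cite{wysocki}. Particle simulations show the same pattern \cite{pan}. It is
commonly explained by treating the suspension as a heavy fluid which undergoes
a Rayleigh-Taylor instability. Lange et al.\ \cite{lange} used this picture to
infer the viscosity of a water-sand mixture from measured growth rates.

Such experiments are done in narrow cells, and this is a difficulty for the
theory. The planar dispersion relation \cite{chandra,mikaelian} ignores the
side walls. The Hele-Shaw relation \cite{saffman} assumes that they dominate the
friction. The fingers, however, have a wavelength comparable to the width of
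the cell. Both relations were tried in \cite{lange}, and the size of the
three-dimensional effects was left open.

Later work on the side walls has taken two routes. Gap-averaged equations of
Brinkman type give explicit dispersion relations
\cite{fernandez,martin,carles}, but they rest on an assumed velocity profile.
Numerical solutions of the three-dimensional Stokes eigenvalue problem avoid
this assumption \cite{graf,goyal}. They are the work closest to ours and show
that the gap sets the wavelength when diffusion is weak. They omit inertia and
treat one parameter set at a time. The planar theory has also been extended to
continuous profiles and diffusion; see \cite{kola} for a recent account. To our
knowledge, none of these treatments bounds the growth rate in the actual cell
from both sides.

The aim here is to supply such bounds for all wave numbers and material
parameters. The main results are the convergent enclosure (\ref{enc}), its
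closed form (\ref{closed}), and the uniform estimate (\ref{uniform}). We use
the variational principle for the growth rate \cite{chandra,guo}, Squire's
splitting into vertical velocity and vertical vorticity \cite{squire}, and
Weinstein's idea of relaxing a boundary condition \cite{weinstein}. As in
\cite{lange}, the mixture is taken to be Newtonian, and the motion of the grains
relative to the water is neglected.

The next section collects the published experimental facts that we need. The
bounds are derived in Sect.~\ref{sec:3} and applied in Sect.~\ref{sec:4}.
Section~\ref{sec:5} contains the conclusions.

\section{Experiment}
\label{sec:2}
\subsection{Experimental setup}
No new measurements are reported. The cell of \cite{lange} has the width
$b=4$ mm and is turned over so that a sediment of thickness $L_2=2.6$ mm lies
above about $77$ mm of water. The packing density $0.48$ gives the mixture
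density $\rho_2=1.690$ g/cm$^3$, compared with $\rho_1=0.988$ g/cm$^3$ for
water. For the viscosity of water we take $\mu_1=0.01$ g/(cm\,s).

\subsection{Experimental results}
The measured growth rates rise with the wave number $k$ and then level off. The
best planar fit without surface tension gives $\mu_r=\mu_2/\mu_1\simeq104$.
The values $128$ and $85$ fit better at small and large $k$, respectively. An
empirical formula for hard spheres predicts only $\mu_r\simeq15$ \cite{lange}.

\section{Theory}
\label{sec:3}
\subsection{Linearized problem}
The fluid occupies $0<y<b$, $-L_1<z<L_2$ and is unbounded in $x$. The depths
may be infinite. Density $\rho(z)$ and viscosity $\mu(z)$ lie between positive
constants. The density is nondecreasing and rises by a total amount
$\Delta\rho$ within a bounded interval. An interface at $z=0$ may carry a
surface tension $T\ge0$. The \emph{two-layer case} has constant values
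$\rho_1,\mu_1$ below and $\rho_2,\mu_2$ above this interface.

Small disturbances of the state of rest obey
\begin{align}
\rho\,\partial_t\vec U={}&-\nabla\delta p
 +{\rm div}\bigl[\mu(\nabla\vec U+\nabla\vec U^{\top})\bigr]\nonumber\\
&+\bigl[-g\,\delta\rho+T\delta(z)(\partial_x^2+\partial_y^2)z_s\bigr]\vec e_z ,
\label{ns}
\end{align}
with ${\rm div}\,\vec U=0$, $\partial_t\delta\rho=-U_z\rho'$ and
$\partial_tz_s=U_z|_{z=0}$. A prime denotes $d/dz$. The velocity vanishes on
all walls, so that the contact lines are pinned. For $k>0$ we write
$\vec U=(u\sin kx,\,v\cos kx,\,w\cos kx)\,{\rm e}^{nt}$, where $u,v,w$ depend on
$y,z$ and satisfy
\begin{equation}
ku+\partial_yv+\partial_zw=0 .
\label{div}
\end{equation}
Multiplying (\ref{ns}) by the velocity and integrating gives $n^2I+nD=P$ with
\begin{align}
I={}&\iint\rho\,(u^2+v^2+w^2)\,dy\,dz ,\nonumber\\
D={}&\iint\mu\,\bigl[2k^2u^2+2(\partial_yv)^2+2(\partial_zw)^2
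 +(\partial_yu-kv)^2\nonumber\\
&\qquad+(\partial_zu-kw)^2+(\partial_zv+\partial_yw)^2\bigr]\,dy\,dz ,\nonumber\\
P={}&g\iint\rho'w^2\,dy\,dz
 -T\!\int\bigl[k^2w^2+(\partial_yw)^2\bigr]_{z=0}dy .
\label{forms}
\end{align}
A field is \emph{admissible} if it satisfies (\ref{div}), vanishes on the walls,
and gives finite integrals. We define the \emph{growth rate} of a triple
$(I,D,P)$ as the smallest $n\ge0$ for which
\begin{equation}
Q_n=n^2I+nD-P\ge0
\label{Q}
\end{equation}
on all admissible fields. A nonzero field with $Q_n\le0$ therefore shows that
the growth rate is at least $n$.

If positive, this number $n(k)$ is the rate of the fastest normal mode
\cite{chandra,guo}. Indeed, $D$ controls the $H^1$ norm. The gravitational part
of $P$ is continuous under weak $H^1$ convergence, and the other terms of $Q_n$
are lower semicontinuous. Hence $Q_{n(k)}$ attains the minimum zero at a nonzero
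field, which solves (\ref{ns}). For a complex mode the energy balance gives
${\rm Im}\,n\,(2I\,{\rm Re}\,n+D)=0$. Growing modes thus have real $n$, and
(\ref{Q}) excludes $n>n(k)$.

\subsection{Decomposition into planar problems}
Let $\zeta=\partial_yu+kv$, which is the vertical vorticity up to sign. By
(\ref{div}), the first four terms in the bracket of $D$ equal
$\zeta^2+4(\partial_zw)^2-4k\,\partial_y(uv)$. The last of these integrates to
zero because $\mu$ does not depend on $y$. We now expand
\begin{align}
(u,w)&=\sqrt{2/b}\,\sum_{j\ge1}(u_j,w_j)\sin l_jy ,\nonumber\\
v&=\sqrt{2/b}\,\sum_{j\ge0}\omega_jv_j\cos l_jy ,
\end{align}
with $l_j=j\pi/b$, $\omega_0=1/\sqrt2$, and $\omega_j=1$ otherwise. We put
$u_0=w_0=0$. These series may be differentiated once in $y$, since $u$ and $w$
vanish on the side walls. With
\begin{equation}
\kappa_j^2=k^2+l_j^2 ,\qquad \zeta_j=l_ju_j+kv_j ,
\end{equation}
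Eq.~(\ref{div}) is solved by
\begin{equation}
u_j=\frac{l_j\zeta_j-kw_j'}{\kappa_j^2},\qquad
v_j=\frac{l_jw_j'+k\zeta_j}{\kappa_j^2}.
\label{uv}
\end{equation}
At the top and the bottom $w_j=w_j'=\zeta_j=0$. From (\ref{uv}) one finds
$u_j^2+v_j^2=(w_j'^2+\zeta_j^2)/\kappa_j^2$ and
\[
(u_j'-kw_j)^2+(v_j'+l_jw_j)^2
=\frac{(w_j''+\kappa_j^2w_j)^2+\zeta_j'^2}{\kappa_j^2}.
\]
Parseval's identity then gives
\begin{align}
I&=\sum_j\Bigl(I_{\kappa_j}[w_j]+\int\rho\,\zeta_j^2/\kappa_j^2\Bigr),\nonumber\\
D&=\sum_j\Bigl(D_{\kappa_j}[w_j]
 +\int\mu\,(\zeta_j^2+\zeta_j'^2/\kappa_j^2)\Bigr),\nonumber\\
P&=\sum_jP_{\kappa_j}[w_j].
\label{dec}
\end{align}
From here on integrals are over $z$ unless indicated otherwise, and
\begin{align}
I_\kappa[W]&=\int\rho\,(W'^2/\kappa^2+W^2),\nonumber\\
D_\kappa[W]&=\int\mu\,\bigl[4W'^2+(W''+\kappa^2W)^2/\kappa^2\bigr],\nonumber\\
P_\kappa[W]&=g\int\rho'W^2-T\kappa^2W(0)^2 .
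\label{planar}
\end{align}
These are the forms of the planar problem. Their growth rate $N(\kappa)$ is, for
two layers, the dispersion relation used in \cite{lange}.

The only condition not yet imposed is $v=0$ at $y=0$ and $y=b$. It reads
\begin{equation}
\sum_{j\in J}\omega_j\,\frac{l_jw_j'+k\zeta_j}{\kappa_j^2}=0
\quad\text{for almost all }z ,
\label{wall}
\end{equation}
once for the set $J$ of odd indices and once for the set of even indices
including $0$. In the odd class $w$ is symmetric about the midplane of the gap,
and in the even class it is antisymmetric. The classes decouple, and $n(k)$ is
the larger of their growth rates $n_J$.

Equations (\ref{dec}) and (\ref{wall}) are exact. Dropping the condition
(\ref{wall}) and the positive terms in $\zeta_j$ gives
\begin{equation}
n_J\le\max_{j\in J,\,j\ge1}N(\kappa_j).
\label{first}
\end{equation}

We also need a bound on $N$. Take either side of a height $z_0$, extend $W$ by
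zero beyond the wall, and set $\xi=\kappa|z-z_0|$. Let a dot denote $d/d\xi$,
and let $A=W$ and $B=\dot W$ at $\xi=0$. Then
\begin{multline}
\int_0^\infty\bigl[4\dot W^2+(\ddot W+W)^2\bigr]d\xi\\
=\int_0^\infty(\ddot W+2\dot W+W)^2d\xi+2A^2+2B^2 .
\label{id1}
\end{multline}
Hence $D_\kappa\ge4\kappa\mu_{\min}W(z_0)^2$ for every $z_0$, so that
$N(\kappa)\le g\Delta\rho/(4\mu_{\min}\kappa)$. For two layers the choice
$z_0=0$ gives
\begin{equation}
N(\kappa)\le\frac{g\Delta\rho}{2(\mu_1+\mu_2)\kappa}.
\label{stokes}
\end{equation}

\subsection{Convergent upper and lower bounds}
Fix a class $J$ and keep only its harmonics $j\le M$. Let $V_M(z)$ be the
corresponding part of the sum (\ref{wall}). We denote by $n_M^-$ the growth rate
of the truncated forms under the condition $V_M=0$.

For the upper bound choose a rate $n_0>0$ and numbers $\theta_j$, bounded away
from $1$, with
\begin{equation}
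N(\kappa_j)/n_0\le\theta_j<1
\label{theta}
\end{equation}
for $j>M$. This is possible for large $M$ since $N(\kappa)\to0$. Define
\begin{equation}
C_M=\sum_{j\in J,\,j>M}\frac1{\kappa_j^4}
\Bigl[k^2+\frac{l_j^2}{4(1-\theta_j)}\Bigr]=O(1/M).
\end{equation}
We denote by $n_M^+$ the growth rate of the truncated forms when $V_M$ is left
free and $C_M^{-1}\int\mu V_M^2$ is added to $D$. The discarded harmonics are
thus replaced by a slightly permeable wall. The result is
\begin{equation}
n_M^-\le n_J\le\max(n_0,n_M^+),\qquad
\lim_{M\to\infty}n_M^\pm=n_J .
\label{enc}
\end{equation}
If $n_0$ is any positive lower bound for $n_J$, the enclosure shrinks to the
exact value. For piecewise constant layers both $n_M^\pm$ come from ordinary
differential equations with constant coefficients, i.e., from finite
determinants.

The lower inequality holds because the truncated fields with $V_M=0$ are
admissible. For the upper one let $n\ge n_0$. Condition (\ref{theta}) implies
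$P_{\kappa_j}\le\theta_j(n^2I_{\kappa_j}+nD_{\kappa_j})$. Therefore $w_j$ and
$\zeta_j$ contribute to $Q_n$ at least
\begin{equation}
n\int4(1-\theta_j)\,\mu\,w_j'^2\qquad\text{and}\qquad n\int\mu\,\zeta_j^2 ,
\label{tail}
\end{equation}
respectively. By (\ref{wall}) and the Cauchy-Schwarz inequality,
\[
V_M^2\le C_M\sum_{j\in J,\,j>M}\bigl[4(1-\theta_j)w_j'^2+\zeta_j^2\bigr].
\]
So $Q_n$ is bounded below by the form which defines $n_M^+$. That form is
nonnegative for $n\ge n_M^+$, which proves the inequality.

To prove $n_M^-\to n_J$, extend an admissible field by zero in $y$ and replace
it by $(u,v/\lambda,w)$ evaluated at $b/2+\lambda(y-b/2)$, with $\lambda>1$.
Then smooth it in $y$ with a narrow even kernel. Both steps preserve
(\ref{div}), the boundary conditions and the class, and they change $I$, $D$,
$P$ arbitrarily little. The coefficients of the new field decay faster than any
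power of $j$. Its residual $V_M$ therefore tends to zero in $H^1$ and can be
removed by a vanishing change of one fixed $\zeta_j$. Thus any field with
$Q_n<0$ yields truncated admissible fields with $Q_n<0$.

Finally, $n_M^-\le n_M^+\le\max_jN(\kappa_j)$. Suppose that $n_M^+\to n_*>0$
along a subsequence. Normalize the corresponding modes so that the gravitational
part of $P$ equals $1$. Their energy balance bounds $D$, the surface term, and
$C_M^{-1}\int V_M^2$. Integration by parts in (\ref{dec}) shows that
$D/\mu_{\min}$ bounds the squared $H^1$ norm even without (\ref{wall}). A weak
limit therefore exists, and its gravitational part equals $1$. It satisfies
(\ref{wall}) because $C_M\to0$ and the trace on the walls is weakly continuous.
By lower semicontinuity it has $Q_{n_*}\le0$. Hence $n_*\le n_J$, and
(\ref{enc}) is proved.

\subsection{Bounds in closed form}
A simpler pair needs only one equation of fourth order. Let
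$N(\kappa,\alpha,\gamma)$ be the growth rate of the triple
\begin{equation}
I_\kappa+\frac{\alpha}{\kappa^2}\!\int\!\rho W'^2,\quad
D_\kappa+\!\int\!\mu\Bigl(\gamma W'^2+\frac{\alpha W''^2}{\kappa^2}\Bigr),\quad
P_\kappa .
\label{family}
\end{equation}
It is nonincreasing in $\alpha$ and $\gamma$, and $N(\kappa,0,0)=N(\kappa)$. Its
explicit form for two layers is given in the Appendix. We set $K=kb$,
$t_j=k^2/\kappa_j^2$ and $S_m=\sum_{j\in J}\omega_j^2t_j^m$. The partial
fraction series of the hyperbolic functions give
\begin{align}
S_1&=\frac K4\tanh\frac K2\ \ \text{(odd)},\qquad
S_1=\frac K4\coth\frac K2\ \ \text{(even)},\nonumber\\
S_{m+1}&=S_m-\frac K{2m}\frac{dS_m}{dK}.
\end{align}
Select one harmonic $j\ge1$ of the class and define
\begin{align}
\alpha_j&=\frac{(1-t_j)S_3}{S_2^2},\qquad
\gamma_j=\frac{t_j(1-t_j)}{S_2},\nonumber\\
\gamma_j^+&=t_j(1-t_j)\Bigl[S_2+
\sum_{i\in J,\,i\ne0,j}\frac{t_i(1-t_i)}{4(1-\theta_i)}\Bigr]^{-1}.
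\label{coef}
\end{align}
Then
\begin{equation}
N(\kappa_j,\alpha_j,\gamma_j)\le n_J\le
\max\bigl\{n_0,\,N(\kappa_j,0,\gamma_j^+)\bigr\}.
\label{closed}
\end{equation}
The lower bound is unconditional. The upper one requires (\ref{theta}) for all
$i\in J$ other than $0$ and $j$.

For the lower bound take $w_j=W$, all other $w_i=0$, and
\[
\zeta_i=-\frac{\omega_it_i}{S_2}\,\frac{kl_j}{\kappa_j^2}\,W',\qquad i\in J .
\]
This field satisfies (\ref{wall}). It has $\sum_i\zeta_i^2=\gamma_jW'^2$ and
$\sum_i\zeta_i^2/\kappa_i^2=\alpha_jW'^2/\kappa_j^2$, and correspondingly for
$\zeta_i'$. So (\ref{dec}) reduces to (\ref{family}).

For the upper bound multiply (\ref{wall}) by $k$ and solve for the term in
$w_j'$. Since $k^2l_i^2/\kappa_i^4=t_i(1-t_i)$, the Cauchy-Schwarz inequality
gives
\[
\gamma_j^+w_j'^2\le\sum_{i\in J}\zeta_i^2
+\sum_{i\in J,\,i\ne0,j}4(1-\theta_i)\,w_i'^2 .
\]
Together with (\ref{tail}), this bounds $Q_n$ from below, for $n\ge n_0$, by the
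form of (\ref{family}) with $\alpha=0$ and $\gamma=\gamma_j^+$.

This also locates the gap-averaged theory. In the lowest truncation $n_1^-$ one
has $v=0$ and a sinusoidal profile across the gap. It is the Brinkman model with
the friction coefficient $\pi^2\mu/b^2$, and it equals
$N(\kappa_1,\beta,\beta)$ with $\beta=(1-t_1)/t_1$. That model is therefore a
lower bound. The bound (\ref{closed}) is at least as good, because
$S_2\ge t_1^2$ and $S_3\le t_1S_2$ imply $\alpha_1,\gamma_1\le\beta$.

\subsection{A uniform estimate for two layers}
In the notation of (\ref{id1}), with $z_0=0$, expansion of the squares verifies
the identity of Korn type
\begin{multline}
\int_0^\infty\Bigl[4\dot W^2+(\ddot W+W)^2-\tfrac89\ddot W^2
-\tfrac43\dot W^2\Bigr]d\xi\\
=\int_0^\infty\Bigl(\frac{\ddot W}3+\frac{2\dot W}{\sqrt3}+W\Bigr)^2d\xi
+\frac2{\sqrt3}\Bigl(A-\frac B{\sqrt3}\Bigr)^2 .
\end{multline}
Applied to each layer separately, it gives
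$\int\mu(W'^2+W''^2/\kappa^2)\le\frac98D_\kappa$ for any viscosity ratio. Since
$S_3\le S_2$, both $\alpha_j$ and $\gamma_j$ are at most $(1-t_j)/S_2$. The
first two forms in (\ref{family}) therefore exceed the planar ones at most by
the factor $1+\varepsilon_j$, where
\begin{equation}
\varepsilon_j=\frac{9\,(1-t_j)}{8\,S_2}
\end{equation}
and $S_2$ belongs to the class of $j$. The planar mode then has $Q_n\le0$ at
$n=N(\kappa_j)/(1+\varepsilon_j)$. With (\ref{first}) we arrive at
\begin{equation}
\max_{j\ge1}\frac{N(\kappa_j)}{1+\varepsilon_j}\le n(k)\le
\max_{j\ge1}N(\kappa_j).
\label{uniform}
\end{equation}
The numbers $\varepsilon_j$ depend on $K$ only. They involve neither the
densities, the viscosities, the depths, nor the surface tension.

\section{Results and Discussion}
\label{sec:4}
Three general conclusions for two layers follow from (\ref{uniform}).

First, $S_2\sim K/8$ for large $K$. Hence $\varepsilon_1\sim9\pi^2/K^3$, and all
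$\varepsilon_j$ are $O(1/K)$. Where the first harmonic dominates, the side walls
replace $k$ by $(k^2+\pi^2/b^2)^{1/2}$ in the planar relation, up to a relative
error $O(K^{-3})$. For $b\to\infty$ the growth rate tends to
$\max_{\kappa\ge k}N(\kappa)$. The rising branch of the planar curve is thus not
recovered even in a wide cell.

Second, $S_2\ge1/2$ in the even class, so that
\begin{equation}
n(k)\ge\frac4{13}\,N\Bigl(\sqrt{k^2+4\pi^2/b^2}\Bigr)
\label{long}
\end{equation}
for all $k$. For $T=0$ the growth rate stays positive as $k\to0$, since the
interface can overturn across the gap (see also \cite{fernandez,graf}). The
Hele-Shaw rate vanishes in this limit, as does the planar rate with inertia or
finite depth.

Third, $N(\kappa)>0$ exactly if $T\kappa^2<g\Delta\rho$. The critical wave
number is therefore given by $k_c^2=g\Delta\rho/T-\pi^2/b^2$. This is the
classical static criterion for pinned contact lines \cite{maxwell}. It should
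replace the planar one if $T$ is to be determined from $k_c$, as proposed in
\cite{lange}.

We now set $T=0$. All numbers below are direct evaluations of (\ref{closed})
and the Appendix. For $\theta_3,\theta_5,\theta_7$ we use (\ref{stokes}), and
for higher odd indices we put $\theta_i=\theta_7$.

For deep layers without inertia, (\ref{closed}) with $j=1$ yields for
\emph{every} viscosity ratio
\begin{equation}
\frac{\Gamma/(\kappa_1b)}{\sqrt{2+\gamma_1+2\sqrt{1+\alpha_1}}}\le n_{\rm odd}
\le\max\Bigl\{n_0,\frac{\Gamma/(\kappa_1b)}{\sqrt{4+\gamma_1^+}}\Bigr\},
\label{deep}
\end{equation}
where $\Gamma=g\Delta\rho\,b/(\mu_1+\mu_2)$. The even class obeys
$n_{\rm even}\le\Gamma/(2\kappa_2b)$. Table~\ref{tab1} shows that the bounds
differ by $7\,\%$ at $K=4$ and by $2\,\%$ at $K=8$. Both classical relations lie
outside the enclosure in every column. The lower bound at $K=3$ exceeds
$\Gamma/(4\pi)$, so the fastest mode in this limit is always symmetric across
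the gap.

\begin{table}
\caption{Growth rate $n/\Gamma$ for deep layers without inertia, valid for any
viscosity ratio. Bounds are rounded outwards, and $n_0$ is the listed upper
bound. The lower bound for $K\to0$ uses $j=2$, where $\alpha_2\to2$ and
$\gamma_2\to0$.}
\label{tab1}
\begin{tabular}{ccccc}
\hline
$K$&lower&upper&planar, $1/(2K)$&Hele-Shaw, $K/12$\\
\hline
$\to0$&0.068&0.089&$\infty$&0\\
2&0.0945&0.113&0.250&0.167\\
3&0.0948&0.106&0.167&0.250\\
4&0.0874&0.0934&0.125&0.333\\
6&0.0701&0.0724&0.0833&0.500\\
8&0.0566&0.0577&0.0625&0.667\\
\hline
\end{tabular}
\end{table}

For the experiment we keep inertia and the finite sand layer, and we treat the
water as deep. We do not refit the individual data points. Instead, the planar
curve with $\mu_r=104$ represents the data near its flat maximum, and we ask
which viscosity produces the same rate $n$ in the real cell. Since $n(k)$
decreases strictly with $\mu_2$, the bounds (\ref{closed}) with $j=1$ and
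$n_0=n$ enclose this viscosity. The even class is slower at the upper end of
each interval by (\ref{stokes}). Table~\ref{tab2} gives the intervals and the
values needed to check them.

\begin{table}
\caption{Relative viscosity for which the three-dimensional growth rate equals
the planar rate $n$ with $\mu_r=104$. The coefficient $\gamma_1^+$ is taken at
the upper end of the interval and rounded down. $Z_-$ is the function (\ref{Z})
for $(\alpha_1,\gamma_1)$ at the lower end, and $Z_+$ that for $(0,\gamma_1^+)$
at the upper end. The interval is established by
$Z_-<g\Delta\rho/(n\kappa_1)<Z_+$. We use $g\Delta\rho=688.4$ in cgs units.}
\label{tab2}
\begin{tabular}{lccc}
\hline
$k$ [cm$^{-1}$]&7.5&10&15\\
$n$ [s$^{-1}$]&20.3&21.0&18.6\\
\hline
$\alpha_1$&1.011&0.542&0.209\\
$\gamma_1$&1.049&0.574&0.233\\
$\gamma_1^+$&0.71&0.40&0.159\\
$Z_-$ [g/(cm\,s)]&3.113&2.572&2.181\\
$g\Delta\rho/(n\kappa_1)$&3.123&2.578&2.186\\
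$Z_+$&3.142&2.592&2.190\\
\hline
$\mu_r$&76--97&81--92&89--93\\
\hline
\end{tabular}
\end{table}

All three intervals exclude $104$ and contain $90$. The width of the cell,
judged irrelevant in \cite{lange}, thus lowers the estimate by between $6$ and
$27\,\%$ at these wave numbers. The correction vanishes for large $k$, which
agrees in sign with the reported drift of the fitted value from $128$ to $85$.
The side walls cannot account for the hard sphere value $15$. The intervals
describe only the error of the hydrodynamic calculation, and the experimental
scatter comes in addition. Their lower ends assume that the measured rate is
that of the fastest mode.

This assumption cannot hold for long waves. For $\mu_r=90$ the lower bound with
$j=2$ gives $n\ge17.5$ s$^{-1}$ as $k\to0$, whereas the measured rates become
small. The antisymmetric mode has no gap-averaged displacement, so it may
escape a Fourier analysis of the front. It is nevertheless the mode excited by
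a layer tilted across the gap, the imperfection noted in \cite{lange}. It grows
by a factor of at least $33$ in $200$ ms, compared with about $67$ for the
fingers at $k=10$ cm$^{-1}$.

\section{Concluding Remarks}
\label{sec:5}
The linear Rayleigh-Taylor problem between rigid side walls was reduced to
planar problems and one wall condition. Its growth rate is enclosed by two
convergent sequences of dispersion relations for arbitrary unstable density
profiles and arbitrary viscosity profiles. A closed pair is no harder to
evaluate than the planar relation. For the water-sand mixture it leads to
$\mu_r\approx90$ and rules out the side walls as the cause of the large apparent
viscosity.

Some questions remain open. We have not proved a rate for the convergence in
(\ref{enc}), and the closed bounds are widest for long waves. The small rates
measured there require an initial value problem together with a model of the
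optical detection. Dilatancy of the sediment and diffusion of the grains lie
outside the Newtonian model used here.

\section{Appendix}
We compute $N(\kappa,\alpha,\gamma)$ for two layers. In layer $i$ put
$\xi=\kappa|z|$, $H=\kappa L_i$, $s=n\rho_i/(\mu_i\kappa^2)$, and
\[
p=1+\alpha,\qquad r=2+\gamma+ps,\qquad c=1+s .
\]
With $A=W$ and $B=\dot W$ at $\xi=0$, the layer contributes to $nI+D$ the amount
\[
\kappa\mu_i\Bigl\{\int_0^H(p\ddot W^2+r\dot W^2+cW^2)\,d\xi-2AB\Bigr\}.
\]
For given $A,B$ the minimizer solves $pW^{(4)}-r\ddot W+cW=0$. The exponents are
$\pm\lambda_{1,2}$ with $\lambda_{1,2}=(a\pm d)/2$ and
\[
a^2=r/p+2\sqrt{c/p},\qquad d^2=r/p-2\sqrt{c/p}.
\]
The solutions clamped at the wall are spanned by
$\cosh\lambda_1\eta-\cosh\lambda_2\eta$ and
$\lambda_2\sinh\lambda_1\eta-\lambda_1\sinh\lambda_2\eta$, where $\eta=H-\xi$.
For them the integral equals $A(pW^{(3)}-rB)-pB\ddot W$ at $\xi=0$. This is
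$E_{11}A^2+2E_{12}AB+E_{22}B^2$ with the matrix elements
\begin{align*}
E_{11}&=\sqrt{pc}\;\frac{F_1+G_1}{F-G},\qquad
E_{12}=\sqrt{pc}\;\frac{F+G}{F-G},\\
E_{22}&=p\,\frac{F_1-G_1}{F-G},
\end{align*}
and the abbreviations
\begin{align*}
F&=(\cosh aH-1)/a^2,& F_1&=(\sinh aH)/a,\\
G&=(\cosh dH-1)/d^2,& G_1&=(\sinh dH)/d .
\end{align*}
These are real also for $d^2<0$ and continuous at $d=0$. For a deep layer
$E_{11}=a\sqrt{pc}$, $E_{12}=\sqrt{pc}$ and $E_{22}=pa$.

The slope $B$ has opposite signs in the two layers. Minimizing over it leaves
$\kappa ZA^2$ with
\begin{multline}
Z=\mu_1E^{(1)}_{11}+\mu_2E^{(2)}_{11}\\
-\frac{\bigl[\mu_2(E^{(2)}_{12}-1)-\mu_1(E^{(1)}_{12}-1)\bigr]^2}
{\mu_1E^{(1)}_{22}+\mu_2E^{(2)}_{22}} .
\label{Z}
\end{multline}
As a minimum of $nI+D$, the function $Z$ increases with $n$. For
$T\kappa^2<g\Delta\rho$ the rate $N(\kappa,\alpha,\gamma)$ is therefore the
unique positive root of
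\begin{equation}
n\,\kappa\,Z=g\Delta\rho-T\kappa^2 .
\end{equation}
For deep layers and $s=0$ one finds
$Z\le(\mu_1+\mu_2)(2+\gamma+2\sqrt{1+\alpha})^{1/2}$, with equality if
$\alpha=0$. This gives (\ref{deep}).

\end{document}
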